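\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{Cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Minkowski problem for Riesz capacities:\\ existence and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$ and $s\in(0,1)$. We solve the Minkowski problem for the Riesz capacity of order $2s$ in $\R^n$. The first variation of this capacity at an arbitrary convex body $K$ is a finite measure $\mu_K$ on the sphere, obtained by transporting the squared fractional normal derivative of the equilibrium potential by the Gauss map. We prove that a finite measure has the form $\mu_K$ if and only if it has barycenter zero and does not live on a great subsphere, up to a constant factor in the scale-invariant case $n-2s=1$. We also prove that a positive $C^{k,\beta}$ density forces $\partial K$ to be of class $C^{k+2,\beta}$ with positive curvature. These are the nonlocal counterparts of Jerison's theorems on electrostatic capacity. Previously even the first variation was available only for smooth bodies. The main tool is the method by which Colombo, Fern\'andez-Real and Ros-Oton turn a Pohozaev identity into scale-invariant square estimates. Combined with a homothety argument, it gives a weak doubling property for the Monge--Amp\`ere measure of the unknown boundary.
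\end{abstract}

\section{Introduction}

Recovering a convex body from a measure on its sphere of normals is a classical problem of convex geometry, and one of the main sources of the theory of the Monge--Amp\`ere equation. The first variation of volume at a convex body $K\subset\R^n$ is the surface area measure $S_K$, the image of $\Haus|_{\partial K}$ under the Gauss map. By the theorem of Minkowski, Alexandrov, Fenchel and Jessen, a finite measure $\mu$ on $\Sph$ is a surface area measure exactly when
\begin{equation}\label{eq:cond}
\int_{\Sph}e\,d\mu(e)=0\qquad\text{and}\qquad \mu\text{ is not concentrated on a great subsphere}.
\end{equation}
The body is smooth when $\mu$ has a smooth positive density. See \cite[Chapter 8]{Sch} for the history.

Jerison \cite{J1,J2} discovered that volume can be replaced by Newtonian capacity. The first variation is then the image of $|\nabla U|^2\,\Haus|_{\partial K}$, where $U$ is the equilibrium potential. This measure is finite on every convex body because of Dahlberg's theorem \cite{D}. Jerison showed that \eqref{eq:cond} is again the condition for solvability, and that smooth positive data give smooth bodies. Uniqueness was settled in \cite{CJL}. The theory was later extended to the capacities of the $p$-Laplacian and related operators \cite{CNSXYZ,AGHLV}.

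Here we carry out this program for the capacities of the fractional Laplacian. Throughout, $n\ge2$, $s\in(0,1)$, $p\coloneqq n-2s$, and $\Phi(x)=\kappa_{n,s}|x|^{-p}$ is the fundamental solution of $(-\Delta)^s$. The Riesz capacity of a compact set $K$ is defined by
\[
\frac1{\Cp(K)}\coloneqq\inf\big\{I(\eta):\eta\text{ a probability measure on }K\big\},\qquad I(\eta)\coloneqq\iint\Phi(x-y)\,d\eta(x)\,d\eta(y).
\]
To our knowledge, neither of the following questions had been answered for any $s\in(0,1)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Which measures on the sphere are the first variation of $\Cp$ at some convex body?}
\item \emph{Is the body smooth when the measure has a smooth positive density?}
\end{enumerate}

In the Newtonian case the equilibrium charge lies on $\partial K$, and the first variation is the square of its surface density. A Riesz equilibrium charge fills the whole body and has no surface density, so another boundary quantity is needed. Let $U_K$ be the equilibrium potential and $u_K\coloneqq1-U_K$. At a point $\xi\in\partial K$ with outer unit normal $\nu$, set
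\[
\partial_\nu^su_K(\xi)\coloneqq\lim_{t\to0^+}t^{-s}u_K(\xi+t\nu).
\]
We will see that this limit always exists in $(0,\infty]$. The normal $\nu(\xi)$ is unique for $\Haus$-a.e.\ $\xi$, and we define the \emph{Riesz capacitary measure} of $K$ by
\begin{equation}\label{eq:mu}
\mu_K(E)\coloneqq\Gamma(1+s)^2\int_{\{\xi\in\partial K:\ \nu(\xi)\in E\}}(\partial_\nu^su_K)^2\,d\Haus\qquad\text{for Borel }E\subset\Sph .
\end{equation}
It is invariant under translations of $K$, and $\mu_{\lambda K}=\lambda^{p-1}\mu_K$ for $\lambda>0$.

\subsection{Main results and relation to previous work}

A convex body is a compact convex set with nonempty interior. Our first theorem answers question (i).

\begin{thm}[The Minkowski problem]\label{thm:exist}
Let $\mu$ be a finite nonnegative Borel measure on $\Sph$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n-2s\ne1$, there is a convex body $K$ with $\mu_K=\mu$ if and only if \eqref{eq:cond} holds.
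\item If $n-2s=1$, that is $n=2$ and $s=1/2$, there are a convex body $K$ and $b>0$ with $\mu_K=b\mu$ if and only if \eqref{eq:cond} holds. The number $b$ is determined by $\mu$.
\end{enumerate}
\end{thm}

The factor $b$ appears because $\mu_K$ is then invariant under dilations, as happens for Newtonian capacity in $\R^3$. The second theorem answers question (ii). It applies to every solution, not only to the one we construct.

\begin{thm}[Regularity]\label{thm:reg}
Let $K$ be a convex body with $\mu_K=f\,\Haus|_{\Sph}$, where $f$ lies between two positive constants.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The body $K$ is strictly convex, and $\partial K\in C^{1,\alpha}$ for some $\alpha>0$.
\item If $f\in C^{k,\beta}(\Sph)$ for an integer $k\ge0$ and some $\beta\in(0,1)$, then $\partial K\in C^{k+2,\beta}$ and its Gauss curvature is positive.
\end{enumerate}
\end{thm}

The link between $\mu_K$ and the capacity is the following formula, in which $h_K$ denotes the support function.

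\begin{thm}[Hadamard's formula]\label{thm:had}
For every convex body $K$, the measure $\mu_K$ is finite. Given $\psi\in C(\Sph)$, let
\begin{equation}\label{eq:wulff}
K_t\coloneqq\{x\in\R^n:\ x\cdot e\le h_K(e)+t\psi(e)\ \text{ for all }e\in\Sph\}.
\end{equation}
Then
\begin{equation}\label{eq:had}
\frac{d}{dt}\Big|_{t=0}\Cp(K_t)=\int_{\Sph}\psi\,d\mu_K .
\end{equation}
Moreover, $K\mapsto\mu_K$ is weakly continuous on convex bodies with respect to the Hausdorff distance.
\end{thm}

The closest earlier result is due to Zhang \cite{Z}, who obtained the variational formula for Riesz capacity under smoothness assumptions on the bodies. For fractional shape derivatives in smooth domains, see also \cite{DGV,DFW}. Such formulas do not suffice for Theorem \ref{thm:exist}, because the solution is not known in advance to be smooth. It is a polytope whenever $\mu$ has finite support.

\begin{rmk}[Uniqueness]
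For $s=1/2$ we also show that the body in Theorem \ref{thm:exist} is unique up to translations, and up to dilations if $n=2$. We do not prove uniqueness for $s\neq1/2$. Proposition \ref{prop:unique} reduces it to the Brunn--Minkowski inequality for $\Cp$ together with its equality case. On that inequality, see \cite{NR} and the recent work \cite{CL}.
\end{rmk}

\subsection{Ideas of the proof}

The key idea comes from the proof of the fractional Dahlberg theorem by Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. They apply a Pohozaev identity in an auxiliary star-shaped domain, and carry the result back with the boundary Harnack principle. This gives square estimates that are uniform in the distance to the boundary. We use the same scheme with the Pohozaev identity for capacity, written in the finite-difference form
\[
\big((1+t)^p-1\big)\Cp(K)=\int u_K\,d\omega_{(1+t)K},
\]
where $\omega_{(1+t)K}$ is the equilibrium measure of the dilated body. This form makes sense on a rough boundary, and the auxiliary domain is simply the intersection of $K$ with a ball. We obtain
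\begin{equation}\label{eq:intro-square}
\fint_{\partial K\cap B_r(\xi)}(\partial_\nu^su_K)^2\,d\Haus\approx\Big(\frac{u_K(\xi+r\nu)}{r^s}\Big)^2 .
\end{equation}

The global version of \eqref{eq:intro-square} supplies the dominating function in a blow-up proof of \eqref{eq:had}. Theorem \ref{thm:exist} then follows by the direct method, as in \cite{J2}, once flat minimizers are excluded. We exclude them by showing that thickening a flat set by $t$ increases its capacity by at least $ct^{2s-1}$, which is much larger than $t$.

Regularity is the most delicate part. Locally $\partial K$ is the graph of a convex function whose Monge--Amp\`ere measure is comparable to $(\partial_\nu^su_K)^2\,dx$. This density may be unbounded a priori. Estimate \eqref{eq:intro-square} controls it on balls, whereas Caffarelli's theory \cite{C1,C3} requires control on sections $F$, which can be arbitrarily elongated. We apply \eqref{eq:intro-square} at the scale of the shortest axis of $F$, and move along the long axes by comparing $K$ with its homothetic copies. The result is
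\[
\int_{(1-\tau)F}(\partial_\nu^su_K)^2\lesssim\tau^{-s}\int_{\frac12F}(\partial_\nu^su_K)^2\qquad(0<\tau\le1/2).
\]
This is weaker than doubling, but it suffices because $s<1$. The use of a weakened doubling condition on sections, and the strategy for verifying it, go back to Jerison \cite{J1}; see also \cite{GH,CNSXYZ}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects notation and boundary estimates. Section \ref{sec:square} proves \eqref{eq:intro-square}. Theorems \ref{thm:had}, \ref{thm:exist} and \ref{thm:reg} are proved in Sections \ref{sec:had}, \ref{sec:exist} and \ref{sec:reg}, respectively. The appendix contains an Alexandrov-type estimate for convex functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some basic notation}

\paragraph{Riesz capacity.} We use the following classical facts; see \cite{L}. Capacity is monotone, invariant under isometries, and homogeneous of degree $p$. The infimum that defines it is attained. Since $I$ is weakly lower semicontinuous, $\Cp$ is upper semicontinuous for the Hausdorff distance.

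A convex body $K$ carries an equilibrium measure $\omega_K$ of total mass $\Cp(K)$, whose potential is $U_K=\Phi*\omega_K$. The function $u_K=1-U_K$ is continuous on $\R^n$ and satisfies
\begin{equation}\label{eq:uK}
(-\Delta)^su_K=-\omega_K\ \text{ in }\mathcal D'(\R^n),\qquad u_K=0\ \text{ on }K,\qquad 0<u_K<1\ \text{ outside }K .
\end{equation}
Moreover,
\begin{equation}\label{eq:comp}
u_{K'}\le u_K\ \text{ if }K\subset K',\qquad u_{\lambda K+z}(\lambda x+z)=u_K(x).
\end{equation}
For $Z\in K$ and $\lambda\in(0,1]$, convexity gives $\lambda K+(1-\lambda)Z\subset K$. Hence
\begin{equation}\label{eq:homothety}
u_K\big(\lambda Y+(1-\lambda)Z\big)\le u_K(Y)\qquad\text{for all }Y\in\R^n .
\end{equation}

\paragraph{Convex bodies.} Let $\KK(\rho,R)$ be the class of convex bodies with $B_\rho\subset K\subset\overline B_R$. Every body belongs to such a class after a translation. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n,s,\rho,R$.

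We write $\sigma\coloneqq\Haus|_{\partial K}$, $\Delta_r(\xi)\coloneqq\partial K\cap B_r(\xi)$, and $N(\xi)$ for the set of outer unit normals at $\xi$. Every $\nu\in N(\xi)$ satisfies $\xi\cdot\nu\ge\rho$ and $\dist(\xi+t\nu,K)=t$. The radial parametrization $\Sph\ni\theta\mapsto\xi(\theta)\in\partial K$ is bi-Lipschitz, and
\begin{equation}\label{eq:jac}
d\sigma=\frac{|\xi|^{n-1}}{\theta\cdot\nu}\,d\theta .
\end{equation}

Given $\xi_0\in\partial K$, rotate so that $\xi_0=-|\xi_0|e_n$. Over the ball $B'_{\rho/2}\subset\R^{n-1}$, the lower boundary of $K$ is the graph of a convex $L$-Lipschitz function $\varphi$, with $L=4R/\rho$. We call this the \emph{chart at $\xi_0$}.

\subsection[s-harmonic functions outside a convex body]{$s$-harmonic functions outside a convex body}

The next theorem collects the Harnack inequality, the boundary H\"older estimate and the boundary Harnack principle in Lipschitz domains. See \cite{B}, \cite[Chapter 3]{FR} and \cite[Section 2.2]{CFR}.

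\begin{thm}\label{thm:known}
Let $v,v'$ be bounded, continuous and nonnegative in $\R^n$, and not identically zero.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ is $s$-harmonic in $B_r(x)\cup B_r(x')$ and $|x-x'|\le Mr$, then $v(x)\le C(n,s,M)\,v(x')$.
\item There are $r_0,\alpha_0\in(0,1)$, depending only on $n,s,\rho,R$, with the following property. Let $K\in\KK(\rho,R)$, $\xi\in\partial K$, $\nu\in N(\xi)$ and $r\le r_0$. If $v,v'$ are $s$-harmonic in $B_{2r}(\xi)\setminus K$ and vanish on $B_{2r}(\xi)\cap K$, then
\[
\sup_{B_r(\xi)}v+r^{\alpha_0}[v]_{C^{\alpha_0}(B_r(\xi))}\lesssim v(\xi+r\nu),\qquad \frac v{v'}\approx\frac{v(\xi+r\nu)}{v'(\xi+r\nu)}\quad\text{in }B_r(\xi)\setminus K .
\]
\end{enumerate}
\end{thm}

We also need the Poisson formula for a half-space $\mathbb H=\{x:(x-\xi)\cdot\nu>0\}$; see \cite{B} or \cite[Section 1]{CFR}. If $v$ is bounded and continuous in $\R^n$ and $s$-harmonic in $\mathbb H$, then
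\begin{equation}\label{eq:poisson}
v(x)=C_{n,s}\,\big((x-\xi)\cdot\nu\big)^s\int_{\mathbb H^c}\frac{v(y)}{|(y-\xi)\cdot\nu|^s\,|x-y|^n}\,dy\qquad\text{for }x\in\mathbb H .
\end{equation}
Finally, in the sense of distributions,
\begin{equation}\label{eq:1D}
-(-\Delta)^s(z\cdot\nu)_+^s=\frac{\Gamma(1+s)}{\Gamma(1-s)}\,|z\cdot\nu|^{-s}\,\mathbf 1_{\{z\cdot\nu<0\}}.
\end{equation}
Indeed, the left-hand side is a one-dimensional distribution, homogeneous of degree $-s$, and it vanishes for $z\cdot\nu>0$. For $z\cdot\nu<0$ it is a Beta integral.

For $\xi\in\partial K$ and $\nu\in N(\xi)$, put
\[
g_t(\xi,\nu)\coloneqq t^{-s}u_K(\xi+t\nu).
\]
We omit $\nu$ when it is unique or when its choice does not matter.

\begin{lem}\label{lem:trace}
Let $K\in\KK(\rho,R)$, $\xi\in\partial K$ and $\nu\in N(\xi)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $t\mapsto g_t(\xi,\nu)$ is nonincreasing, and $g_1(\xi,\nu)\gtrsim1$. In particular $g\coloneqq\partial_\nu^su_K(\xi)=\sup_tg_t(\xi,\nu)$ exists in $(0,\infty]$.
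\item If $\xi'\in\partial K$, $\nu'\in N(\xi')$ and $|\xi-\xi'|\le t$, then $g_t(\xi',\nu')\approx g_t(\xi,\nu)$.
\item For $t\le r_0$ and all $x\in\R^n$, we have $u_K(x)\lesssim g_t(\xi,\nu)\,(t+|x-\xi|)^s$.
\item If $g<\infty$ and $z\cdot\nu>0$, then $t^{-s}u_K(\xi+tz)\to g\,(z\cdot\nu)^s$ as $t\to0^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K\subset\mathbb H^c$, formula \eqref{eq:poisson} applies to $u_K$. For $y\in\mathbb H^c$, the distance $|\xi+t\nu-y|$ increases with $t$. This proves the monotonicity, and monotone convergence gives
\[
g=C_{n,s}\int_{\mathbb H^c}\frac{u_K(y)}{|(y-\xi)\cdot\nu|^s\,|\xi-y|^n}\,dy .
\]
On $\partial B_{R+1}$ we have $u_K\ge u_{\overline B_R}\gtrsim1$, so $g_1\gtrsim1$ by the Harnack inequality. Part (b) is also the Harnack inequality.

For (c), let $r=t+|x-\xi|$. If $r\le r_0$, Theorem \ref{thm:known}(b) gives $u_K(x)\lesssim r^sg_r\le r^sg_t$. If $r>r_0$, then $u_K(x)\le1\lesssim r^sg_t$.

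For (d), note that $|\xi+tz-y|\ge t\,z\cdot\nu$ when $y\in\mathbb H^c$. Hence $|\xi-y|\le C_z|\xi+tz-y|$, and we may use dominated convergence in \eqref{eq:poisson}.
\end{proof}

\section[L2 estimates for fractional normal derivatives]{$L^2$-estimates for fractional normal derivatives}\label{sec:square}

The starting point is an exact identity, which requires no regularity of the boundary.

\begin{lem}\label{lem:poho}
For any convex bodies $K$ and $K'$,
\begin{equation}\label{eq:recip}
\Cp(K')-\Cp(K)=\int u_K\,d\omega_{K'}-\int u_{K'}\,d\omega_K .
\end{equation}
In particular, if $0\in K$ and $t>0$, then
\begin{equation}\label{eq:poho}
\big((1+t)^p-1\big)\Cp(K)=\int u_K\,d\omega_{(1+t)K}.
\end{equation}
\end{lem}

\begin{proof}
Fubini's theorem gives $\int U_K\,d\omega_{K'}=\int U_{K'}\,d\omega_K$, which is \eqref{eq:recip}. For $K'=(1+t)K\supset K$, the last integral in \eqref{eq:recip} vanishes.
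\end{proof}

The next proposition is the version for convex bodies of \cite[Proposition 3.2 and Theorem 3.3]{CFR}. Its second part follows their localization scheme.

\begin{prop}\label{prop:square}
Let $K\in\KK(\rho,R)$ and $g=\partial^s_\nu u_K$. Then
\begin{equation}\label{eq:global}
\int_{\partial K}g^2\,d\sigma\lesssim1 .
\end{equation}
Moreover, for all $\xi\in\partial K$ and $0<r\le r_1\coloneqq\min\{r_0,\rho/4\}$,
\begin{equation}\label{eq:local}
\fint_{\Delta_r(\xi)}g^2\,d\sigma\approx g_r(\xi)^2 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the global bound.} Let $t\in(0,1)$ and $K'=(1+t)K$. Since $u_{K'}$ vanishes on $K'$, \eqref{eq:uK} shows that in the interior of $K'$ the measure $\omega_{K'}$ has the density
\[
P(y)=c_{n,s}\int_{\R^n}\frac{u_{K'}(x)}{|x-y|^{n+2s}}\,dx,
\]
where $c_{n,s}$ is the constant in the kernel of $(-\Delta)^s$.

Consider $y=(1+\tau)\xi$ with $\xi\in\partial K$ and $t/3\le\tau\le2t/3$. This point is interior to $K'$, and it satisfies $\dist(y,K)\ge\rho t/3$ and $|y-\xi|\le Rt$. By the Harnack inequality, $u_K(y)\gtrsim t^sg_t(\xi)$.

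Next let $x$ lie in the ball of radius $t/2$ centered at $(1+t)(\xi+t\nu)$. Then $|x-y|\lesssim t$, and $u_{K'}(x)=u_K(x/(1+t))\gtrsim t^sg_t(\xi)$, again by the Harnack inequality. Hence $P(y)\gtrsim t^{-s}g_t(\xi)$.

In these coordinates $dy=(1+\tau)^{n-1}\,\xi\cdot\nu\,d\sigma\,d\tau\ge\rho\,d\sigma\,d\tau$. Therefore \eqref{eq:poho} gives
\[
t\gtrsim\int u_K\,d\omega_{K'}\gtrsim t\int_{\partial K}g_t^2\,d\sigma .
\]
We divide by $t$ and let $t\to0^+$. Monotone convergence yields \eqref{eq:global}.

\smallskip
\noindent\textbf{Step 2: localization.} By Lemma \ref{lem:trace}, $g\ge g_r\gtrsim g_r(\xi)$ on $\Delta_r(\xi)$. This is the lower bound in \eqref{eq:local}.

For the upper bound, let $\widetilde K\coloneqq K\cap\overline B_{4r}(\xi)$. This body contains the ball $(1-\lambda)\xi+\lambda B_\rho$ with $\lambda=2r/R$. So a translate of $\widetilde K/r$ belongs to $\KK(2\rho/R,8)$. Write $\tilde g=\partial_\nu^su_{\widetilde K}$. Rescaling \eqref{eq:global} and Lemma \ref{lem:trace}(a), we get
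\[
\int_{\partial\widetilde K}\tilde g^2\,d\Haus\lesssim r^{n-1-2s},\qquad u_{\widetilde K}(\xi+r\nu)\gtrsim1 .
\]
The two bodies coincide in $B_{2r}(\xi)$, so the boundary Harnack principle gives $u_K\lesssim r^sg_r(\xi)\,u_{\widetilde K}$ in $B_r(\xi)$. Hence $g\lesssim r^sg_r(\xi)\,\tilde g$ on $\Delta_r(\xi)$, and $\int_{\Delta_r(\xi)}g^2\,d\sigma\lesssim r^{n-1}g_r(\xi)^2$. Since $\sigma(\Delta_r(\xi))\approx r^{n-1}$, the proof is complete.
\end{proof}

\section{The Hadamard formula for convex bodies}\label{sec:had}

Fix $K\in\KK(\rho,R)$ and $\psi\in C(\Sph)$, and let $K_t$ be as in \eqref{eq:wulff}. Replacing $\psi$ by $-\psi$ if necessary, it suffices to consider $t\to0^+$. In this section constants may also depend on $M\coloneqq1+\|\psi\|_\infty/\rho$, and we take $t\le1/(2M)$. Since $h_K\ge\rho$, we have $(1-Mt)K\subset K_t\subset(1+Mt)K$. By \eqref{eq:comp},
\begin{equation}\label{eq:sandwich}
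u_K\Big(\frac x{1+Mt}\Big)\le u_{K_t}(x)\le u_K\Big(\frac x{1-Mt}\Big).
\end{equation}

\subsection{Blow-ups at boundary points}

Call $\xi\in\partial K$ \emph{good} if it has a unique normal $\nu$ and $g=g(\xi)<\infty$. By \eqref{eq:global}, $\sigma$-a.e.\ point is good. At a good point we define
\[
v_t(z)\coloneqq t^{-s}u_K(\xi+tz),\qquad \tilde v_t(z)\coloneqq t^{-s}u_{K_t}(\xi+tz),
\]
together with the measures
\[
\omega_t\coloneqq-(-\Delta)^sv_t=t^{s-n}\omega_K(\xi+t\,\cdot),\qquad \tilde\omega_t\coloneqq-(-\Delta)^s\tilde v_t=t^{s-n}\omega_{K_t}(\xi+t\,\cdot).
\]

\begin{lem}\label{lem:blowup}
Let $\xi$ be good and $a\coloneqq\psi(\nu)$. For all $z\in\R^n$ and $N\ge1$,
\begin{equation}\label{eq:dom}
v_t(z)+\tilde v_t(z)\lesssim g\,(1+|z|)^s,\qquad \omega_t(B_N)+\tilde\omega_t(B_N)\le C_N\,g ,
\end{equation}
with constants independent of $\xi$ and $t$. As $t\to0^+$,
\[
\tilde v_t\to g\,(z\cdot\nu-a)_+^s\ \text{ locally uniformly},\qquad \tilde\omega_t\to g\,\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\frac{\mathbf 1_{\{z\cdot\nu<a\}}}{(a-z\cdot\nu)^{s}}\,dz\ \text{ vaguely}.
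\]
The same holds for $v_t$ and $\omega_t$ with $a=0$.
\end{lem}

\begin{proof}
Lemma \ref{lem:trace}(c) gives $u_K(x)\lesssim g\,|x-\xi|^s$. With \eqref{eq:sandwich}, this proves the first bound in \eqref{eq:dom}. The second follows by testing against a cutoff function $\zeta$, since $|(-\Delta)^s\zeta|\le C_\zeta(1+|z|)^{-n-2s}$.

The rescaled body is
\[
\frac{K_t-\xi}t=\Big\{z:\ z\cdot e\le\frac{h_K(e)-\xi\cdot e}t+\psi(e)\ \text{ for all }e\in\Sph\Big\}.
\]
Taking $e=\nu$, we see that it lies in $\{z\cdot\nu\le a\}$. Conversely, it contains any given $z$ with $z\cdot\nu<a$ once $t$ is small. Indeed, $z\cdot e<\psi(e)$ for $e$ in a neighborhood of $\nu$. Outside that neighborhood $h_K(e)-\xi\cdot e$ has a positive lower bound, because the normal is unique.

The boundary of $K_t\in\KK(\rho/2,2R)$ passes within distance $MRt$ of $\xi$. By Theorem \ref{thm:known}(b) and \eqref{eq:dom}, the functions $\tilde v_t$ are therefore bounded in $C^{\alpha_0}(B_N)$ for each $N$ and all small $t$. Any subsequential limit $\tilde v$ is continuous, vanishes on $\{z\cdot\nu\le a\}$, and is $s$-harmonic in $\{z\cdot\nu>a\}$.

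In the case $\psi=0$, Lemma \ref{lem:trace}(d) identifies the limit. Thus $v_t\to g\,(z\cdot\nu)_+^s$ locally uniformly. For general $\psi$, \eqref{eq:sandwich} now gives
\[
g\,\big((z-M\xi)\cdot\nu\big)_+^s\le\tilde v(z)\le g\,\big((z+M\xi)\cdot\nu\big)_+^s .
\]
So $\tilde v-g\,(z\cdot\nu-a)_+^s$ is bounded. It is $s$-harmonic in a half-space and zero outside it, hence it vanishes by \eqref{eq:poisson}.

Finally, \eqref{eq:dom} and \eqref{eq:1D} show that the measures converge as distributions. Since they are nonnegative, they also converge vaguely.
\end{proof}

\subsection{The first variation}

\begin{proof}[Proof of Theorem \ref{thm:had}]
The finiteness of $\mu_K$ is \eqref{eq:global}.

\smallskip
\noindent\textbf{Step 1: the derivative.} Choose a continuous $\chi\ge0$ on $[0,\infty)$, vanishing on $[1,\infty)$, with $\int_{\R^{n-1}}\chi(|w|)\,dw=1$. The number $c_t\coloneqq\int_{\Sph}\chi(|\theta-\theta'|/t)\,d\theta$ does not depend on $\theta'\in\Sph$, and $t^{1-n}c_t\to1$. By Fubini's theorem,
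\[
\frac1t\int u_K\,d\omega_{K_t}=\frac{t^{n-1}}{c_t}\int_{\Sph}J_t(\theta)\,d\theta,\qquad J_t(\theta)\coloneqq t^{-n}\int\chi\Big(\frac1t\Big|\theta-\frac y{|y|}\Big|\Big)u_K(y)\,d\omega_{K_t}(y).
\]
Suppose that $\xi=\xi(\theta)$ is good. Only points $y\in(1+Mt)K\setminus K$ with $|\theta-y/|y||\le t$ contribute to $J_t(\theta)$, and these satisfy $|y-\xi|\lesssim t$. Substituting $y=\xi+tz$, we get
\[
J_t(\theta)=\int\zeta\,\chi_t\,v_t\,d\tilde\omega_t,\qquad \chi_t(z)\coloneqq\chi\Big(\frac1t\Big|\theta-\frac{\xi+tz}{|\xi+tz|}\Big|\Big).
\]
Here $\zeta$ is a fixed cutoff function, equal to $1$ on a large ball that does not depend on $\theta$ or $t$. By \eqref{eq:dom}, $J_t(\theta)\lesssim g(\xi(\theta))^2$, which is integrable by \eqref{eq:global}.

Write $z=z'+\tau\theta$ with $z'\perp\theta$. Then $\chi_t(z)\to\chi(|z'|/|\xi|)$ locally uniformly. The set $\{|z'|\le|\xi|,\ 0\le z\cdot\nu\le a\}$ is uniformly bounded because $\theta\cdot\nu\ge\rho/R$, so we may assume $\zeta=1$ there. We apply Lemma \ref{lem:blowup} and integrate first in $\tau$, using $h=z\cdot\nu$ as the variable. This gives
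\[
\lim_{t\to0^+}J_t(\theta)=g^2\,\frac{|\xi|^{n-1}}{\theta\cdot\nu}\,\frac{\Gamma(1+s)}{\Gamma(1-s)}\int_0^{a_+}\frac{h^s}{(a-h)^s}\,dh=\Gamma(1+s)^2\,g^2\,a_+\,\frac{|\xi|^{n-1}}{\theta\cdot\nu}.
\]
By dominated convergence and \eqref{eq:jac},
\[
\frac1t\int u_K\,d\omega_{K_t}\to\int\psi_+\,d\mu_K .
\]
The same computation applies to the pair $\tilde v_t,\omega_t$, where now $y\in K\setminus(1-Mt)K$ and $a\le z\cdot\nu\le0$. It gives $\frac1t\int u_{K_t}\,d\omega_K\to\int\psi_-\,d\mu_K$. In view of \eqref{eq:recip}, this proves \eqref{eq:had}.

The choices $\psi=h_K$ and $\psi(e)=z\cdot e$ correspond to dilations and translations. They yield
\begin{equation}\label{eq:identities}
\int h_K\,d\mu_K=p\,\Cp(K),\qquad \int e\,d\mu_K(e)=0 .
\end{equation}

\noindent\textbf{Step 2: continuity.} Let $K^j\to K$, and use the index $j$ for objects attached to $K^j$. We have $(1-\eps_j)K\subset K^j\subset(1+\eps_j)K$ with $\eps_j\to0$. Hence $\Cp(K^j)\to\Cp(K)$, and $u_{K^j}\to u_K$ locally uniformly.

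For a.e.\ $\theta$, the points $\xi^j(\theta)$ and $\xi(\theta)$ have unique normals, and $(\xi^j,\nu^j)\to(\xi,\nu)$. For each $t>0$ we have $g^j(\xi^j)\ge g^j_t(\xi^j)\to g_t(\xi)$. So the functions $Q^j\coloneqq g^j(\xi^j)^2|\xi^j|^n$ and $Q\coloneqq g(\xi)^2|\xi|^n$ of $\theta$ satisfy $\liminf_jQ^j\ge Q$ almost everywhere.

By \eqref{eq:jac} and \eqref{eq:identities}, $\int Q^j\,d\theta\to\int Q\,d\theta$. Since $\int(Q-Q^j)_+\,d\theta\to0$ by dominated convergence, it follows that $Q^j\to Q$ in $L^1(\Sph)$. Therefore, for every continuous $\psi$,
\[
\int\psi\,d\mu_{K^j}=\Gamma(1+s)^2\int_{\Sph}\frac{\psi(\nu^j)}{\xi^j\cdot\nu^j}\,Q^j\,d\theta\longrightarrow\int\psi\,d\mu_K .\qedhere
\]
\end{proof}

\section{The Minkowski problem}\label{sec:exist}

We first show that the capacity of a flat set grows faster than linearly when the set is thickened.

\begin{lem}\label{lem:flat}
Let $K\subset\{x_n=0\}$ be compact, with $\Cp(K)=1$. There is $c>0$ such that
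\[
\Cp(K+[0,t]e_n)\ge1+ct^{2s-1}\qquad\text{for all }t\in(0,1).
\]
\end{lem}

\begin{proof}
Let $\eta$ be a probability measure on $K$ with $I(\eta)=1$. Let $\eta_t$ be the average of $\eta$ and its translate by $te_n$. Then
\[
1-I(\eta_t)=\frac{\kappa_{n,s}}2\iint\Big(|x-y|^{-p}-\big(|x-y|^2+t^2\big)^{-p/2}\Big)\,d\eta\,d\eta\ge c\,t^{-p}\,(\eta\otimes\eta)\big(\{|x-y|\le t\}\big).
\]
We can partition $K$ into at most $Ct^{1-n}$ Borel sets $A_i$ of diameter at most $t$. By the Cauchy--Schwarz inequality, the last measure is at least $\sum_i\eta(A_i)^2\ge t^{n-1}/C$. Since $n-1-p=2s-1$ and $1/I(\eta_t)\ge2-I(\eta_t)$, the lemma follows.
\end{proof}

The next statement is a standard consequence of a Hadamard formula; compare \cite{CJL}.

\begin{prop}\label{prop:unique}
Assume that, for the given $n$ and $s$, all convex bodies satisfy
\begin{equation}\label{eq:BM}
\Cp(K+K')^{1/p}\ge\Cp(K)^{1/p}+\Cp(K')^{1/p},
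\end{equation}
with equality only for homothetic bodies. If $p\ne1$ and $\mu_K=\mu_{K'}$, then $K'$ is a translate of $K$. If $p=1$ and $\mu_K=b\mu_{K'}$, then $b=1$ and the bodies are homothetic. The assumption holds for $s=1/2$.
\end{prop}

\begin{proof}
Let $\mu_K=b\mu_{K'}$, with $b=1$ if $p\ne1$. By \eqref{eq:BM}, the function $F(t)=\Cp(K+tK')^{1/p}$ is concave. Using \eqref{eq:had} with $\psi=h_{K'}$, and then \eqref{eq:identities}, we find
\[
b\,\Cp(K)^{\frac1p-1}\Cp(K')=F'(0)\ge F(1)-F(0)\ge\Cp(K')^{\frac1p}.
\]
Exchanging the two bodies gives the opposite inequality between the outer terms. So equality holds in \eqref{eq:BM}. Moreover, $b=1$ if $p=1$, and $\Cp(K)=\Cp(K')$ if $p\ne1$. This proves both claims.

If $s=1/2$, then $\Cp(K)$ is a constant multiple of the Newtonian capacity of $K\times\{0\}\subset\R^{n+1}$, as in \cite{NR}. By \cite[Theorem A]{AGHLV}, Newtonian capacity satisfies the Brunn--Minkowski inequality on compact convex sets of positive capacity, with equality only for homothetic sets.
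\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We begin with necessity. The barycenter of $\mu_K$ vanishes by \eqref{eq:identities}. By Lemma \ref{lem:trace}(a), $\mu_K\ge cS_K$ for some $c>0$, and $S_K$ is not concentrated on a great subsphere.

Conversely, assume \eqref{eq:cond}. We minimize the translation-invariant functional
\[
J(K)\coloneqq\int_{\Sph}h_K\,d\mu
\]
among compact convex sets with $\Cp(K)\ge1$. If $0\in K$ and $x\in K$, then \eqref{eq:cond} gives
\[
J(K)\ge\int(x\cdot e)_+\,d\mu=\frac12\int|x\cdot e|\,d\mu\ge c|x| .
\]
So minimizing sequences are bounded after translation. Blaschke's selection theorem and the upper semicontinuity of $\Cp$ provide a minimizer $K$. It is not a point, so $J(K)>0$. By homogeneity, $\Cp(K)=1$ and
\begin{equation}\label{eq:min}
J(K')\ge J(K)\,\Cp(K')^{1/p}\qquad\text{for every compact convex }K' .
\end{equation}

Suppose that $K$ has empty interior, say $K\subset\{x_n=0\}$. We apply \eqref{eq:min} to $K'=K+[0,t]e_n$ and use Lemma \ref{lem:flat}:
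\[
J(K)+t\,\mu(\Sph)\ge J(K)\,(1+ct^{2s-1})^{1/p}.
\]
This is impossible for small $t$, because $2s-1<1$. Hence $K$ is a convex body.

Now let $\psi\in C(\Sph)$. Since $h_{K_t}\le h_K+t\psi$, \eqref{eq:min} gives
\[
J(K)+t\int\psi\,d\mu\ge J(K)\,\Cp(K_t)^{1/p}
\]
for small $t$ of either sign, with equality at $t=0$. Differentiating by means of Theorem \ref{thm:had}, we obtain $\mu=p^{-1}J(K)\,\mu_K$. If $p\ne1$, a dilation of $K$ removes the constant. If $p=1$, the constant is unique by Proposition \ref{prop:unique}.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}

Let $K\in\KK(\rho,R)$ and $m\coloneqq n-1$. We work in the chart at an arbitrary boundary point. For $x\in B'_{\rho/2}$ we write $X(x)\coloneqq(x,\varphi(x))$ and $g(x)\coloneqq\partial_\nu^su_K(X(x))$.

A \emph{section} is a nonempty set $F=\{x\in B'_{\rho/2}:\varphi(x)<\ell(x)\}$ compactly contained in $B'_{\rho/2}$, where $\ell$ is affine. By John's lemma there is an open ellipsoid $E$ with $E\subset F\subset mE$. Dilations of $E$ and $F$ are always taken about the center of $E$.

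\subsection{A weak doubling property on sections}

The following estimate holds for every convex body, with no assumption on $\mu_K$.

\begin{prop}\label{prop:sections}
There is $r_*>0$, depending only on $n,s,\rho,R$, such that every section $F\subset B'_{r_*}$ satisfies
\begin{equation}\label{eq:weakdoubling}
\int_{(1-\tau)F}g^2\,dx\lesssim\tau^{-s}\int_{\frac12F}g^2\,dx\qquad\text{for all }\tau\in(0,1/2].
\end{equation}
\end{prop}

\begin{proof}
Let $a\le r_*$ be the shortest semi-axis of $E$. We take $r_*$ so small that all points used below lie in the chart and all radii are below $r_1$. Translate the horizontal coordinates so that $E$ is centered at $0$. Then $B'_a\subset F$, and
\[
F^+\coloneqq F+B'_{2a}\subset3F .
\]
The gradient of $\ell$ is a subgradient of $\varphi$ at the maximum point of $\ell-\varphi$. Hence $\ell-\varphi$ is $2L$-Lipschitz. It vanishes on $\partial F$, and every point of $F^+$ is within distance $(m+2)a$ of $\partial F$. Therefore
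\begin{equation}\label{eq:flat}
|\varphi-\ell|\lesssim a\qquad\text{on }\overline{F^+}.
\end{equation}

Set $G(x)\coloneqq a^{-s}u_K(X(x)-ae_n)$. The Harnack inequality gives $G(x)\approx g_a(X(x))$. By Lemma \ref{lem:trace}(a) and \eqref{eq:local},
\begin{equation}\label{eq:gG}
G\lesssim g\ \text{ a.e.\ in }F^+,\qquad \fint_{B'_a(x)}g^2\lesssim G(x)^2\ \text{ for }x\in F^+ .
\end{equation}

\noindent\textbf{Step 1: comparison along segments.} We claim that, for $y,z\in\overline{F^+}$ and $\lambda\in(0,1]$,
\begin{equation}\label{eq:segment}
G\big(\lambda y+(1-\lambda)z\big)\lesssim\lambda^{-s}G(y).
\end{equation}
Let $x=\lambda y+(1-\lambda)z$, and define $Y\in\R^n$ by $X(x)-ae_n=\lambda Y+(1-\lambda)X(z)$. Then
\[
\lambda\big(Y-X(y)\big)=\big(\varphi(x)-\lambda\varphi(y)-(1-\lambda)\varphi(z)-a\big)e_n .
\]
Since $\ell$ is affine, \eqref{eq:flat} gives $|Y-X(y)|\lesssim a/\lambda$. We now use \eqref{eq:homothety} with $Z=X(z)$, followed by Lemma \ref{lem:trace}(c) at $X(y)$ with $t=a$:
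\[
a^sG(x)\le u_K(Y)\lesssim G(y)\,(a/\lambda)^s .
\]
This proves the claim.

\smallskip
\noindent\textbf{Step 2: the lower bound.} If $x\in F$, then $-x/m\in F$ and $0=\frac1{m+1}x+\frac m{m+1}(-x/m)$. So \eqref{eq:segment} gives $G(0)\lesssim G(x)$. By \eqref{eq:gG},
\begin{equation}\label{eq:lower}
\int_{\frac12F}g^2\gtrsim G(0)^2\,|F| .
\end{equation}

\noindent\textbf{Step 3: the upper bound.} For $x\in F^+$, let $\lambda(x)\in(0,1]$ be one minus the gauge of $F^+$ at $x$. Then $x=(1-\lambda(x))z$ for some $z\in\partial F^+$. Applying \eqref{eq:segment} with $y=0$, we get $G(x)\lesssim\lambda(x)^{-s}G(0)$.

For $\tau\le1/2$ we have $(1-\tau)F+B'_a\subset(1-\tau)F^+$, and $\lambda\ge\tau$ on the latter set. By Fubini's theorem and \eqref{eq:gG},
\[
\int_{(1-\tau)F}g^2\le\int_{(1-\tau)F^+}\Big(\fint_{B'_a(x)}g^2\Big)dx\lesssim G(0)^2\int_{(1-\tau)F^+}\lambda^{-2s}\le G(0)^2\,\tau^{-s}\int_{F^+}\lambda^{-s}.
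\]
The last integral equals $m|F^+|\int_0^1(1-h)^{m-1}h^{-s}\,dh\lesssim|F|$, because $s<1$. Together with \eqref{eq:lower}, this proves \eqref{eq:weakdoubling}.
\end{proof}

From now on $K$ satisfies the hypothesis of Theorem \ref{thm:reg}, and constants may depend on the bounds for $f$. We denote by $M\varphi(A)\coloneqq|\partial\varphi(A)|$ the Monge--Amp\`ere measure of $\varphi$.

\begin{cor}\label{cor:balanced}
There is $c_0>0$ with the following property. Let $F=\{\varphi<\ell\}\subset B'_{r_*}$ be a section, and let $x\in F$ satisfy $(\ell-\varphi)(x)\ge\frac12\max_F(\ell-\varphi)$. Then
\[
x-c_0(z-x)\in F\qquad\text{for every }z\in\overline F .
\]
\end{cor}

\begin{proof}
Let $A\subset B'_{\rho/2}$ be a Borel set, and let $N(A)$ be the set of all normals at points of $X(A)$. This is the image of $\partial\varphi(A)$ under the map $q\mapsto(q,-1)/\sqrt{1+|q|^2}$, which is bi-Lipschitz on $\{|q|\le L\}$. Hence $M\varphi(A)\approx\Haus(N(A))\approx\mu_K(N(A))$.

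The normals shared by two distinct boundary points are points where $h_K$ is not differentiable. They form an $\Haus$-null set, which is therefore $\mu_K$-null. So \eqref{eq:mu} gives
\begin{equation}\label{eq:MAweak}
\mu_K(N(A))=\Gamma(1+s)^2\int_Ag^2\sqrt{1+|\nabla\varphi|^2}\,dx .
\end{equation}
Thus $M\varphi\approx g^2\,dx$. The conclusion follows from Proposition \ref{prop:sections} and Lemma \ref{lem:alex}.
\end{proof}

\subsection{Strict convexity and smoothness}

Step 1 below is Caffarelli's localization argument \cite{C1}. Step 2 is in the spirit of \cite{C3,FM}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
\textbf{Step 1: strict convexity.} Suppose that a supporting hyperplane meets $K$ in more than one point. Choose an exposed point $\xi_0$ of this compact face, and use the chart at $\xi_0$. The hyperplane is the graph of an affine function $\ell_0\le\varphi$. The compact convex set $\Sigma\coloneqq\{x\in\overline{B'_{\rho/2}}:\varphi=\ell_0\}$ contains $0$ and at least one other point. There is a unit vector $e\in\R^m$ such that $x\cdot e<0$ on $\Sigma\setminus\{0\}$.

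Fix $b>0$ so small that $\Sigma\cap\{x\cdot e\ge-2b\}\subset B'_{r_*/2}$ and some $z\in\Sigma$ has $z\cdot e=-b$. For $\eps>0$, consider
\[
\ell_\eps(x)\coloneqq\ell_0(x)+\eps(x\cdot e+2b),\qquad F_\eps\coloneqq\{\varphi<\ell_\eps\}.
\]
Both $0$ and $z$ belong to $F_\eps$. As $\eps\to0$, the sets $F_\eps$ can accumulate only on $\Sigma\cap\{x\cdot e\ge-2b\}$. Hence $F_\eps\subset B'_{r_*}$ for small $\eps$, and $\delta_\eps\coloneqq\sup_{F_\eps}x\cdot e\to0$.

For small $\eps$ we therefore have
\[
(\ell_\eps-\varphi)(0)=2b\eps\ge\tfrac12\eps(2b+\delta_\eps)\ge\tfrac12\max_{F_\eps}(\ell_\eps-\varphi).
\]
Corollary \ref{cor:balanced} gives $-c_0z\in F_\eps$, so $c_0b\le\delta_\eps$. This is a contradiction as $\eps\to0$.

\smallskip
\noindent\textbf{Step 2: $C^{1,\alpha}$ regularity.} Work in any chart. For $q\in\partial\varphi(x)$, write $D_{x,q}(y)\coloneqq\varphi(y)-\varphi(x)-q\cdot(y-x)$. By strict convexity and compactness, there is $H_0>0$ such that $\{D_{x,q}<H_0\}\subset B'_{r_*}$ whenever $x\in B'_{r_*/2}$. For small $y\ne0$, we apply Corollary \ref{cor:balanced} to the section $\{D_{x,q}<D_{x,q}(x+y)\}$ and obtain
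\begin{equation}\label{eq:quasi}
D_{x,q}(x-c_0y)\le D_{x,q}(x+y).
\end{equation}

Fix $x_0\in B'_{r_*/4}$, $q_0\in\partial\varphi(x_0)$ and a unit vector $e$. Set $d(\tau)\coloneqq D_{x_0,q_0}(x_0+\tau e)\ge0$. For small $\tau>0$, take $x=x_0+\tau e$ and $q\in\partial\varphi(x)$. Convexity gives $\kappa\coloneqq(q-q_0)\cdot e\ge d(\tau)/\tau$. With $y=2\tau e/c_0$ and $\Lambda\coloneqq1+2/c_0$, inequality \eqref{eq:quasi} reads
\[
d(-\tau)-d(\tau)+2\kappa\tau\le d(\Lambda\tau)-d(\tau)-(\Lambda-1)\kappa\tau .
\]
Hence $d(\Lambda\tau)\ge(\Lambda+1)\,d(\tau)$. Iterating, we get $d(\tau)\le C\tau^{1+\alpha}$, where $\alpha>0$ is defined by $\Lambda^{1+\alpha}=\Lambda+1$. The bound is uniform in $x_0,q_0,e$, so $\varphi\in C^{1,\alpha}$ near $0$. This proves (a).

\smallskip
\noindent\textbf{Step 3: higher regularity.} Now $\nabla\varphi$ is continuous and injective. The map $q\mapsto(q,-1)/\sqrt{1+|q|^2}$ has Jacobian $(1+|q|^2)^{-n/2}$. So \eqref{eq:MAweak} says that, in the Alexandrov sense,
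\begin{equation}\label{eq:MA}
\det D^2\varphi=\Gamma(1+s)^2\,\frac{g^2\,(1+|\nabla\varphi|^2)^{(n+1)/2}}{f(\nu)},\qquad \nu=\frac{(\nabla\varphi,-1)}{\sqrt{1+|\nabla\varphi|^2}} .
\end{equation}
Recall that $g\gtrsim1$. We use three known results.
\begin{itemize}
\item If $\partial K\in C^{1,\alpha}$ with $0<\alpha<s$, then $g\in C^\alpha$ \cite{RS}.
\item If $\partial K\in C^{1+\gamma}$ with $\gamma>1$, then $g\in C^{\gamma'}$ for every $\gamma'<\gamma$ \cite{AR}.
\item A strictly convex Alexandrov solution of $\det D^2\varphi=h$, with $h>0$ and $h\in C^\gamma$ for a noninteger $\gamma>0$, is locally of class $C^{2+\gamma}$. For $\gamma<1$ this is in \cite{C2}, and for $\gamma>1$ it follows by Schauder theory.
\end{itemize}

Let $f\in C^{k,\beta}$. By the first result, the right-hand side of \eqref{eq:MA} is H\"older continuous. By the third, $\partial K\in C^{1+\gamma}$ for some $\gamma>1$.

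Whenever $\partial K\in C^{1+\gamma}$ with $\gamma>1$, the second result shows that the right-hand side of \eqref{eq:MA} belongs to $C^{\min\{\gamma',k+\beta\}}$ for every noninteger $\gamma'\in(0,\gamma)$. Hence $\partial K\in C^{2+\min\{\gamma',k+\beta\}}$. Each repetition gains almost one derivative, so finitely many give $\partial K\in C^{k+2,\beta}$. The Gauss curvature is positive by \eqref{eq:MA}.
\end{proof}

\appendix
\section*{Appendix}
\refstepcounter{section}

\subsection{An Alexandrov-type estimate}

The following lemma is a variant of Jerison's refinement of the Alexandrov maximum principle \cite{J1}; see also \cite{GH}. We include a short proof.

\begin{lem}\label{lem:alex}
Let $F\subset\R^m$ be open and convex, with $E\subset F\subset mE$ for an open ellipsoid $E$ centered at $0$. Let $\varphi$ be convex and Lipschitz on $\overline F$, and equal on $\partial F$ to an affine function $\ell$. Put $w\coloneqq\ell-\varphi$ and $H\coloneqq\max w$. Assume that $H>0$ and
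\[
M\varphi\big((1-\tau)F\big)\le C_0\,\tau^{-s}\,M\varphi\big(\tfrac12F\big)\qquad\text{for all }\tau\in(0,1/2].
\]
Then there is $c_0=c_0(m,s,C_0)>0$ such that $x-c_0(z-x)\in F$ whenever $w(x)\ge H/2$ and $z\in\overline F$.
\end{lem}

\begin{proof}
The statement is invariant under linear changes of variables, so we may assume $B_1\subset F\subset B_m$. Constants in this proof depend only on $m,s,C_0$. Let $d(x)\coloneqq\dist(x,\partial F)$, and let $\lambda(x)$ be one minus the gauge of $F$ at $x$. Then $\lambda\le d\le m\lambda$.

On $\frac12F$ we have $d\ge1/2$, so the slopes of the concave function $w$ are at most $2H$ there. Hence $M\varphi(\frac12F)\lesssim H^m$.

Let $\gamma\coloneqq(1-s)/m<1$. Since $w$ is Lipschitz and vanishes on $\partial F$, the supremum $A\coloneqq\sup_Fw/d^\gamma$ is attained at some $x_0\in F$. Write $w_0=w(x_0)$ and $d_0=d(x_0)$, and consider the convex set
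\[
Q\coloneqq\{q\in\R^m:\ q\cdot(z-x_0)\le w_0/2\ \text{ for all }z\in F\}.
\]
It contains the ball of radius $w_0/(4m)$ about the origin. It also contains the vector of length $w_0/(2d_0)$ that points from $x_0$ toward a nearest boundary point. Therefore $|Q|\gtrsim w_0^m/d_0$.

Given $q\in Q$, let $x_q$ maximize $w(x)+q\cdot(x-x_0)$ over $\overline F$. Then $w(x_q)\ge w_0/2$, so $x_q\in F$ and $\nabla\ell+q\in\partial\varphi(x_q)$. By the definition of $A$,
\[
A\,d(x_q)^\gamma\ge\frac{w_0}2=\frac{A\,d_0^\gamma}2 .
\]
Hence $x_q\in(1-\tau)F$ with $\tau=2^{-1/\gamma}d_0/(2m)\le1/2$. The hypothesis now gives
\[
\frac{w_0^m}{d_0}\lesssim|Q|\le M\varphi\big((1-\tau)F\big)\lesssim d_0^{-s}H^m .
\]
This means that $A\lesssim H$, so $w\lesssim Hd^\gamma$ in $F$. If $w(x)\ge H/2$, it follows that $B_c(x)\subset F$ for some $c=c(m,s,C_0)>0$. Since $|z-x|\le2m$, we can take $c_0=c/(4m)$.
\end{proof}

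\end{document}
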